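# Does a large $\mathfrak s$ leave a short ultrapower behind?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $\mathrm{mcf}$ be the least cofinality of an ultrapower of $(\omega,<)$. Let $\aleph_1\le\kappa<\lambda=\lambda^{\aleph_0}$ be regular. We prove that some c.c.c. forcing gives $\mathfrak b=\kappa$ and $\mathfrak s=\mathrm{mcf}=\mathfrak c=\lambda$ if and only if there is an unbounded subadditive colouring of $[\lambda]^2$ with $\kappa$ colours. So $\mathfrak b^+<\mathfrak s=\mathrm{mcf}$ is consistent, and over $L$ the possible values of $\lambda$ are exactly those that are not weakly compact. We also obtain a new case of the Erdős–Shelah problem on completely separable MAD families.

## Content

§0 Introduction

§1 A colouring from $\mathfrak b<\mathfrak s$

> [We measure the distance between unsplit sets by an unbounded scale. The result is a subadditive colouring. If it is bounded on a cofinal set, we get long towers.]

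§2 On CON$(\mathfrak b^+<\mathfrak s=\mathrm{mcf})$

> [From an unbounded colouring we build an iteration. Each proper initial segment is the top row of a matrix iteration, but these matrices do not fit together.]

§3 The possible values

> [We prove the equivalence and locate it among the large cardinal hypotheses.]

§4 On completely separable MAD families

> [Uses §1 and 3.1–3.2 only. The towers replace the pcf hypothesis in Shelah's construction.]

## §0 Introduction

We study the cofinalities of the ultrapowers $\omega^\omega/\mathcal U$, for nonprincipal ultrafilters $\mathcal U$ on $\omega$, when the bounding number $\mathfrak b$ is below the splitting number $\mathfrak s$. Always $\mathfrak b\le\mathrm{mcf}\le\mathfrak d$.

Blass and Mildenberger [BM] showed that $\mathfrak s$ is nearly a lower bound for $\mathrm{mcf}$: the ultrafilters with cofinality below $\mathfrak s$ form at most one near-coherence class. The exceptional class can exist, since by a result of Nyikos (see [BM, §4]) a $P_{\mathfrak b^+}$-point has an ultrapower of cofinality $\mathfrak b$. It is absent from the model of near coherence of filters in [BS87], where $\mathfrak b=\aleph_1$ and $\mathfrak s=\mathfrak c=\aleph_2$.

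Larger gaps between $\mathfrak b$ and $\mathfrak s$ come from matrix iterations [BF], and there the exceptional class is always present. The reals of such a model are the union of a chain of $\mathfrak b$ models, each with an unbounded real in the next, so Canjar's construction [Ca] gives $\mathrm{mcf}=\mathfrak b$. This leaves the following problem, for which we know no printed source in this form.

**0.1 Problem.** Does $\mathfrak b^+<\mathfrak s$ imply $\mathrm{mcf}<\mathfrak s$? If not, for which values of $\mathfrak b$ and $\mathfrak s$ can it fail?

Mildenberger and Shelah [MS] proved the consistency of $\mathfrak b^+<\mathrm{mcf}$. The closest earlier work is that of Dow and Shelah [DS]. They used a square sequence to make $\mathfrak s$ large while every ultrafilter has a small subset with no pseudo-intersection. The idea of organizing an iteration by a square-like object is theirs. We obtain their conclusion with $\mathfrak b$ small and $\mathrm{mcf}=\mathfrak c$, from a hypothesis which turns out to be necessary.

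**0.2 Definition.** Let $\kappa<\lambda$ be regular.

1) A colouring $\rho:[\lambda]^2\to\kappa$ is *subadditive* if for all $\alpha<\beta<\gamma$
$$\rho(\alpha,\gamma)\le\max\{\rho(\alpha,\beta),\rho(\beta,\gamma)\},\qquad \rho(\alpha,\beta)\le\max\{\rho(\alpha,\gamma),\rho(\beta,\gamma)\}.$$

2) It is *unbounded* if its range on $[T]^2$ is unbounded in $\kappa$ for every cofinal $T\subseteq\lambda$.

3) $\mathrm{Sub}(\lambda,\kappa)$ says that an unbounded subadditive colouring exists.

**0.3 Theorem.** Let $\aleph_1\le\kappa<\lambda=\lambda^{\aleph_0}$ be regular. The following are equivalent:

- (A) $\mathrm{Sub}(\lambda,\kappa)$;
- (B) some c.c.c. forcing forces $\mathfrak b=\kappa$ and $\mathfrak s=\mathrm{mcf}=\mathfrak c=\lambda$;
- (C) some c.c.c. forcing forces $\mathfrak b=\kappa$, $\mathfrak s=\mathfrak c=\lambda$ and that there is no $P_\lambda$-point.

So the first question in 0.1 has a negative answer, and the second is answered for c.c.c. extensions with $\mathfrak s=\mathfrak c$ regular. The answer depends on the ground model even for small values. The constellation $\mathfrak b=\aleph_1$, $\mathfrak s=\mathrm{mcf}=\mathfrak c=\aleph_3$ can be forced over $L$. That GCH holds and no c.c.c. forcing produces it is equiconsistent with a weakly compact cardinal (3.4).

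Here is the idea. Any two infinite sets come close to each other infinitely often, if closeness is measured by a late enough member of an unbounded scale. If one of them is unsplit by the neighbourhoods of the other, "infinitely often" becomes "almost always". The least index that works then behaves like an ultrametric. So a model of $\mathfrak b<\mathfrak s$ carries a subadditive colouring, whether or not the forcing was designed to add one. Conversely, such a colouring assigns levels to the coordinates below each stage of an iteration, coherently enough for the matrix method to apply.

Our interest in 0.1 comes partly from the problem of Erdős and Shelah [ES]: is there, in ZFC, a completely separable MAD family? There is one if $\mathfrak s\le\mathfrak a$ ([Sh], [MRS]). There is also one under a pcf hypothesis whose failure requires large cardinals [Sh]. We do **not** settle that problem. We prove that the answer is positive if $\mathfrak b<\mathrm{cf}(\mathfrak s)$ and $\mathrm{Sub}(\mathrm{cf}(\mathfrak s),\mathfrak b)$ fails, with no pcf hypothesis.

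**0.4 Notation.** "Increasing" means strictly increasing. For infinite $Z\subseteq\omega$ let $n_Z(m)=\min(Z\setminus m)$. The set $Z$ is *unsplit* by $S$ if $Z\subseteq^*S$ or $Z\subseteq^*\omega\setminus S$.

A function $c$ is *unbounded over* a model $M$ if for every $g\in\omega^\omega\cap M$ we have $g(n)<c(n)$ infinitely often. A *tower* is a $\subseteq^*$-decreasing sequence of infinite sets with no infinite pseudo-intersection. A *$P_\lambda$-point* is an ultrafilter in which any fewer than $\lambda$ members have a pseudo-intersection belonging to the ultrafilter.

In forcing, $q\le p$ means that $q$ is stronger, and $\lessdot$ means "is a complete suborder of".

## §1 A colouring from $\mathfrak b<\mathfrak s$

**1.1 Observation.** Let $F$ be an unbounded family of increasing functions.

1) For every infinite $B$ and every $g\in\omega^\omega$, some $f\in F$ satisfies $g(m)\le f(m)$ for infinitely many $m\in B$.

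2) (Nyikos) If $\mathcal U$ is a $P_{\mathfrak b^+}$-point, then $\mathrm{cf}(\omega^\omega/\mathcal U)=\mathfrak b$.

*Proof.* 1) Otherwise $g\circ n_B$ bounds $F$.

2) Take $|F|=\mathfrak b$. If $g$ bounded $F$ modulo $\mathcal U$, a pseudo-intersection of the sets $\{m:f(m)<g(m)+1\}$, for $f\in F$, would contradict part 1) for $g+1$. $\square_{1.1}$

**1.2 Context.** Until the end of 1.5, assume $\kappa=\mathfrak b<\lambda=\mathrm{cf}(\mathfrak s)$. Fix an unbounded sequence $\langle f_\xi:\xi<\kappa\rangle$ of increasing functions with $f_\xi(n)>n$, and with $f_\xi\circ f_\xi\le^*f_\zeta$ for $\xi<\zeta$.

Call $m,n$ *$\xi$-close* if $\max(m,n)\le f_\xi(\min(m,n))$. Let $N_\xi(A)$ be the set of numbers $\xi$-close to a member of $A$.

Let $h_\xi(m)=n$ when $f_\xi^{n}(0)\le m<f_\xi^{n+1}(0)$, where the exponents denote iteration. Then $h_\xi$ is finite-to-one, and its values at $\xi$-close numbers differ by at most $1$.

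**1.3 Claim.** Let $\xi<\zeta<\kappa$ and $A,B\subseteq\omega$.

- (a) $N_\xi$ preserves $\subseteq^*$. The set $A\cap N_\xi(B)$ is infinite iff $B\cap N_\xi(A)$ is.
- (b) $N_\xi(A)\subseteq N_\xi(N_\xi(A))\subseteq^*N_\zeta(A)$.
- (c) If $A,B$ are infinite, then $A\cap N_\varepsilon(B)$ is infinite for some $\varepsilon<\kappa$.

*Proof.* Closeness is reflexive and symmetric, and each number is close to finitely many others. This gives (a). If $m,k$ are $\xi$-close and so are $k,a$, then $\max(m,a)\le f_\xi(f_\xi(\min(m,a)))$, which gives (b). For (c), apply 1.1(1) to the set $A$ and the function $n_B$. $\square_{1.3}$

**1.4 Definition/Claim.** Let $\mathcal S$ be a splitting family of size $\mathfrak s$. If $\mathfrak s=\mathfrak c$, take $\mathcal S=\mathcal P(\omega)$. Write $\mathcal S$ as an increasing union of families $\mathcal S_\alpha$ ($\alpha<\lambda$) of size less than $\mathfrak s$. We may assume that the three residue classes modulo $3$ belong to $\mathcal S_0$.

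By induction on $\beta<\lambda$ choose an infinite set $Z_\beta$ unsplit by

- (a) $h_\xi^{-1}[S]$, for $S\in\mathcal S_\beta$ and $\xi<\kappa$;
- (b) $N_\xi(Z_\alpha)$, for $\alpha<\beta$ and $\xi<\kappa$.

This is possible since fewer than $\mathfrak s$ sets are involved.

For $\alpha<\beta$ let $d(\alpha,\beta)$ be the least $\xi$ such that $Z_\beta\cap N_\xi(Z_\alpha)$ is infinite. By clause (b),
$$Z_\beta\subseteq^*N_\xi(Z_\alpha)\quad\text{whenever }\xi\ge d(\alpha,\beta).$$
Define $\rho(\alpha,\beta)=\varepsilon$ if $\omega\cdot\varepsilon\le d(\alpha,\beta)<\omega\cdot(\varepsilon+1)$. **Then** $\rho:[\lambda]^2\to\kappa$ is subadditive.

*Proof.* It suffices to prove both inequalities for $d$, with $1$ added to the right side. Let $\alpha<\beta<\gamma$.

If $d(\alpha,\beta),d(\beta,\gamma)\le\xi$, then
$$Z_\gamma\subseteq^*N_\xi(Z_\beta)\subseteq^*N_\xi(N_\xi(Z_\alpha))\subseteq^*N_{\xi+1}(Z_\alpha).$$

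If $d(\alpha,\gamma),d(\beta,\gamma)\le\xi$, then $N_\xi(Z_\alpha)\cap N_\xi(Z_\beta)$ almost contains $Z_\gamma$. By 1.3(a), $Z_\beta\cap N_\xi(N_\xi(Z_\alpha))$ is infinite. Hence $d(\alpha,\beta)\le\xi+1$. $\square_{1.4}$

**1.5 Theorem.** Assume $\kappa=\mathfrak b<\lambda=\mathrm{cf}(\mathfrak s)$ and that $\mathrm{Sub}(\lambda,\kappa)$ fails.

1) If $\mathfrak s=\mathfrak c$, then some tower of length $\lambda$ generates an ultrafilter. So there is a $P_\lambda$-point, and $\mathrm{mcf}=\mathfrak b$.

2) In any case there are towers $\langle x_{\xi,\alpha}:\alpha<\lambda\rangle$, for $\xi<\kappa$, such that:

$(*)$ for every infinite $X$ and every large enough $\xi<\kappa$, all the sets $X\cap x_{\xi,\alpha}$ ($\alpha<\lambda$) are infinite.

*Proof.* By 1.4 there are a cofinal $T\subseteq\lambda$ and $\eta<\kappa$ such that $d\le\eta$ on $[T]^2$.

Fix $\xi\in[\eta,\kappa)$ and put $Y_{\xi,\alpha}=h_\xi[Z_\alpha]$. This set is unsplit by every member of $\mathcal S_\alpha$. In particular it is almost contained in one residue class modulo $3$. Choose a cofinal $T_\xi\subseteq T$ on which this class is constant, say equal to $R$.

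$\boxtimes_1$ $\ \langle Y_{\xi,\alpha}:\alpha\in T_\xi\rangle$ is a tower.

[Why? Let $\alpha<\beta$ be in $T_\xi$. Since $Z_\beta\subseteq^*N_\xi(Z_\alpha)$, almost every member of $Y_{\xi,\beta}$ is within $1$ of a member of $Y_{\xi,\alpha}$. Both sets are almost contained in $R$, so $Y_{\xi,\beta}\subseteq^*Y_{\xi,\alpha}$. An infinite pseudo-intersection would be unsplit by every member of $\mathcal S$.]

If $\mathcal S=\mathcal P(\omega)$, this tower decides every set. With 1.1(2), this proves part 1).

For $\alpha\in T_\xi$, let $x_{\xi,\alpha}$ be the set of $m$ such that $h_\xi(m)$ is within $1$ of a member of $Y_{\xi,\alpha}$. So $N_\xi(Z_\alpha)\subseteq x_{\xi,\alpha}$.

$\boxtimes_2$ $\ \langle x_{\xi,\alpha}:\alpha\in T_\xi\rangle$ is a tower.

[Why? It is decreasing by $\boxtimes_1$. Suppose $X$ is an infinite pseudo-intersection. Replace each member of $h_\xi[X]$ by the nearest member of $R$. The resulting infinite set is almost contained in every $Y_{\xi,\alpha}$, contradicting $\boxtimes_1$.]

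Now let $X$ be infinite. By 1.3(c), and since $\lambda>\kappa$ is regular, there are $\varepsilon\ge\eta$ and cofinally many $\beta\in T$ with $X\cap N_\varepsilon(Z_\beta)$ infinite. Given $\alpha\in T$, take such a $\beta>\alpha$. For every $\xi>\varepsilon$,
$$N_\varepsilon(Z_\beta)\subseteq^*N_\varepsilon(N_\varepsilon(Z_\alpha))\subseteq^*N_\xi(Z_\alpha).$$
So $X\cap x_{\xi,\alpha}$ is infinite for all $\xi>\varepsilon$ and $\alpha\in T_\xi$. Reindexing gives part 2). $\square_{1.5}$

The next claim will be used in §2. Its proof adapts the near-coherence argument of [BM].

**1.6 Claim.** Assume $\mathrm{cf}(\omega^\omega/\mathcal U)<\mathfrak s$. Let $C$ be a family of fewer than $\mathfrak s$ increasing functions which is bounded modulo $\mathcal U$. **Then** $C$ is bounded modulo finite.

*Proof.* Let an increasing $g$ bound $C$ modulo $\mathcal U$. Let $E$ be a family of fewer than $\mathfrak s$ increasing functions that is cofinal modulo $\mathcal U$. For $e\in E$ put $e^-(z)=\min\{m:e(m)\ge z\}$. Choose an infinite $Z$ unsplit by all the sets
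$$S_{c,e}=\{z:c(e^-(z))\le g(z)\}\qquad(c\in C,\ e\in E).$$
Fix $e\in E$ with $n_Z\le_{\mathcal U}e$, and let $c\in C$.

Infinitely many $m$ satisfy both $c(m)\le g(m)$ and $n_Z(m)\le e(m)$. For such an $m$ and $z=n_Z(m)$ we have $e^-(z)\le m\le z$, so $z\in S_{c,e}$. Thus $Z\subseteq^*S_{c,e}$.

Let $z(n)$ be the least $z\in Z$ with $e^-(z)\ge n$. Then $c(n)\le c(e^-(z(n)))\le g(z(n))$ for almost all $n$. The function $n\mapsto g(z(n))$ does not depend on $c$. $\square_{1.6}$

## §2 On CON$(\mathfrak b^+<\mathfrak s=\mathrm{mcf})$

**2.1 Definition.** For a nonprincipal ultrafilter $U$, the Mathias forcing $\mathbb M(U)$ consists of the pairs $(s,B)$ with $s$ finite, $B\in U$, and $B$ above $s$. The pair $(s,B)$ *permits* a finite set $t$ if $s\subseteq t\subseteq s\cup B$. We let $(t,B')\le(s,B)$ if $(s,B)$ permits $t$ and $B'\subseteq B$.

Two conditions are compatible iff they permit a common finite set. The generic set is unsplit by every ground model set.

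Let $\mathbb C$ be Cohen forcing, presented as the set of finite increasing sequences of natural numbers.

The following is the extension lemma of Blass and Shelah [BS89]. We need it for many unbounded reals at once, so we give the proof.

**2.2 Claim.** Work in a model $N$ of ZFC. Assume:

- (a) $\langle M_i:i\in I\rangle$ is a nonempty, uniformly definable, increasing chain of inner models, and $U_i$ is a nonprincipal ultrafilter in $M_i$;
- (b) for $i<j$ we have $U_i\subseteq U_j$, and every maximal antichain of $\mathbb M(U_i)$ from $M_i$ is maximal in $\mathbb M(U_j)$;
- (c) $C\subseteq\omega^\omega$ is closed under finite minima, and each of its members is unbounded over each $M_i$. We allow $C=\emptyset$.

**Then** there is an ultrafilter $U\supseteq\bigcup_iU_i$ such that for every $i$:

- ($\alpha$) every maximal antichain of $\mathbb M(U_i)$ from $M_i$ is maximal in $\mathbb M(U)$;
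- ($\beta$) $\mathbb M(U)$ forces that every $c\in C$ is unbounded over $M_i[Z]$, where $Z$ is the generic set.

*Proof.* A *task* consists of:

- a sequence $\langle D_n,v_n:n<\omega\rangle$ in some $M_i$, where $D_n$ is a maximal antichain of $\mathbb M(U_i)$ and $v_n:D_n\to\omega$;
- a number $k$;
- a function $c$, where either $c\in C$, or $c$ is constantly $1$ and every $v_n$ is constantly $0$.

The *set* of the task is $D=\bigcup_{n\ge k}\{p\in D_n:v_n(p)<c(n)\}$.

It suffices to make every such $D$ predense in $\mathbb M(U)$. For ($\alpha$), use a constant sequence of antichains with values $0$. For ($\beta$), let $D_n$ decide the $n$-th value of a given name, and let $v_n$ record that value.

Call $W\subseteq\omega$ *forbidden* if for some such $D$ and some finite $s$, no member of $D$ permits a set $s\cup t$ with $t\subseteq W$ finite and above $s$.

$\boxtimes$ No $B\in\bigcup_iU_i$ is covered by finitely many forbidden sets.

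[Why? Suppose $B\subseteq\bigcup_{\ell<m}W_\ell$, where $W_\ell$ is forbidden by $s_\ell$ and the task $(\langle D^\ell_n,v^\ell_n\rangle,k_\ell,c_\ell)$. Choose $j$ so large that $B\in U_j$ and all these tasks come from indices $\le j$.

Fix $n$. In $M_j$, every partition $\langle B_\ell:\ell<m\rangle$ of $B$ has a piece $B_\ell\in U_j$. By (b), some $p\in D^\ell_n$ then permits $s_\ell\cup t$ for a finite $t\subseteq B_\ell$ above $s_\ell$. By compactness of $m^B$, finitely many triples $(\ell,t,p)$ serve all partitions in $M_j$. These triples serve all partitions in $N$ too.

Let $g(n)$ be the largest value $v^\ell_n(p)$ among these triples. Making the choices in $M_j$, we get $g\in M_j$. By (c) there is $n\ge\max_\ell k_\ell$ such that $g(n)<c_\ell(n)$ for every $\ell$ with $c_\ell\in C$.

For this $n$, take a partition with $B_\ell\subseteq W_\ell$ and a triple $(\ell,t,p)$ serving it. Then $v^\ell_n(p)<c_\ell(n)$, so $p$ belongs to the set of the $\ell$-th task. This contradicts the choice of $W_\ell$.]

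So there is an ultrafilter $U\supseteq\bigcup_iU_i$ with no forbidden member. If $(s,W)\in\mathbb M(U)$, then $W$ is not forbidden. Hence $(s,W)$ is compatible with a member of each $D$. $\square_{2.2}$

We use the following standard facts on matrix iterations ([BS89], [BF]).

**2.3 Fact.** 1) Suppose $P\lessdot P'$, and $P'$ forces that $\dot Q\in V^P$ is a suborder of $\dot Q'$ with the same incompatibility relation. Suppose also that maximal antichains of $\dot Q$ from $V^P$ are forced to be maximal in $\dot Q'$. Then $P*\dot Q\lessdot P'*\dot Q'$.

2) Let $\langle P_\gamma\rangle$ and $\langle P'_\gamma\rangle$ be finite support iterations of limit length $\delta$, with $P_\gamma\lessdot P'_\gamma$ for $\gamma<\delta$. Then $P_\delta\lessdot P'_\delta$.

3) In the setting of part 2), let $\dot c$ be a $P'_{\gamma_0}$-name, $\gamma_0<\delta$. If $\dot c$ is forced to be unbounded over $V^{P_\gamma}$ for all $\gamma\in[\gamma_0,\delta)$, then it is forced to be unbounded over $V^{P_\delta}$.

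4) If $c\in N$ is unbounded over $M\subseteq N$, and $x$ is Cohen over $N$, then $c$ is unbounded over $M[x]$.

**2.4 Context.** Let $\aleph_1\le\kappa<\lambda=\lambda^{\aleph_0}$ be regular, and let $\rho$ witness $\mathrm{Sub}(\lambda,\kappa)$. We may assume that $\rho(\zeta,\beta)=\zeta$ whenever $\zeta<\kappa$ and $\zeta<\beta$. This change preserves both inequalities in 0.2, and it preserves unboundedness.

For $\beta<\lambda$ and $\xi\le\kappa$ let
$$A^\xi_\beta=\{\alpha<\beta:\rho(\alpha,\beta)<\xi\}.$$
So $A^0_\beta=\emptyset$ and $A^\kappa_\beta=\beta$. The two inequalities give

$(\otimes)$ if $\alpha\in A^\xi_\beta$, then $A^\xi_\beta\cap\alpha=A^\xi_\alpha$.

**2.5 Definition/Claim.** By induction on $\beta<\lambda$ we define and prove the following.

(A) [Definition] For $\xi\le\kappa$ and $\gamma\le\beta$, let $P^\xi_{\beta,\gamma}$ be the finite support iteration along $A^\xi_\beta\cap\gamma$ with $\alpha$-th iterand $\mathbb M(\dot U^\xi_\alpha)\times\mathbb C$. Put $P^\xi_\beta=P^\xi_{\beta,\beta}$ and $P_\beta=P^\kappa_\beta$, and write $V^\xi_\beta$ for the extension by $P^\xi_\beta$.

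Here $\dot U^\xi_\alpha$ is a $P^\xi_\alpha$-name. The definition makes sense because, by $(\otimes)$, $P^\xi_{\beta,\alpha}=P^\xi_\alpha$ for $\alpha\in A^\xi_\beta$.

Coordinate $\alpha$ adds a set $Z_\alpha$ and an increasing Cohen real $c_\alpha$. For finite $F\ne\emptyset$, let $c_F$ be the pointwise minimum of the $c_\alpha$, $\alpha\in F$.

(B) [Claim]

- (a) $P^\xi_{\beta,\gamma}\lessdot P^\zeta_{\beta,\gamma}$ for $\xi\le\zeta\le\kappa$ and $\gamma\le\beta$.
- (b) Every real of $V^\kappa_\beta$ belongs to $V^\xi_\beta$ for some $\xi<\kappa$.
- (c) If $\xi<\kappa$ and $F\subseteq A^{\xi+1}_\beta\setminus A^\xi_\beta$ is finite and nonempty, then $c_F$ is unbounded over $V^\xi_\beta$.

(C) [Choice] We choose $P^\xi_\beta$-names $\dot U^\xi_\beta$ ($\xi\le\kappa$) for nonprincipal ultrafilters such that:

- (d) for $\xi<\zeta\le\kappa$ we have $U^\xi_\beta\subseteq U^\zeta_\beta$, and maximal antichains of $\mathbb M(U^\xi_\beta)$ from $V^\xi_\beta$ are maximal in $\mathbb M(U^\zeta_\beta)$;
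- (e) $U^\kappa_\beta=\bigcup_{\xi<\kappa}U^\xi_\beta$;
- (f) for $\xi$ and $F$ as in (c), $\mathbb M(U^{\xi+1}_\beta)$ forces over $V^{\xi+1}_\beta$ that $c_F$ is unbounded over $V^\xi_\beta[Z_\beta]$.

*Proof.* Assume (C) for all earlier ordinals. All the iterands are $\sigma$-centered, so all the iterations are c.c.c.

*Clause (a).* Use induction on $\gamma$. Limit steps are 2.3(2). Consider the step from $\gamma$ to $\gamma+1$. If $\gamma\notin A^\xi_\beta$, the smaller forcing does not change, and the conclusion follows by transitivity. If $\gamma\in A^\xi_\beta$, then the two forcings before this step are $P^\xi_\gamma$ and $P^\zeta_\gamma$. Apply 2.3(1) to the Mathias factor, using (d) for $\gamma$, and then to the Cohen factor.

*Clause (b).* We show by induction on $\gamma\le\beta$ that $\bigcup_{\xi<\kappa}P^\xi_{\beta,\gamma}$ is dense in $P_\gamma$. Limit steps follow from finiteness of supports.

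At a successor step, take a condition $(p,\dot q)$. By (e) for $\gamma$, we can strengthen $p$ so that it forces $\dot q$ to equal a $P^\xi_\gamma$-name for a member of $\mathbb M(\dot U^\xi_\gamma)\times\mathbb C$, for some $\xi<\kappa$. Strengthen $p$ again into some $P^\zeta_{\beta,\gamma}$ with $\zeta<\kappa$. The new condition belongs to $P^\varepsilon_{\beta,\gamma+1}$ for every $\varepsilon>\max\{\xi,\zeta,\rho(\gamma,\beta)\}$.

Since $\kappa$ is regular and uncountable, the c.c.c. now gives (b).

*Clause (c).* We prove by induction on $\gamma\le\beta$ that, for the relevant $F\subseteq\gamma$, the function $c_F$ is unbounded over the extension by $P^\xi_{\beta,\gamma}$. Limit steps are 2.3(3). For the step from $\gamma$ to $\gamma+1$ there are three cases.

*Case 1:* $\gamma\notin A^{\xi+1}_\beta$. Nothing changes.

*Case 2:* $\gamma\in A^\xi_\beta$. Then $\gamma\notin F$, and $F\subseteq A^{\xi+1}_\gamma\setminus A^\xi_\gamma$ by $(\otimes)$. Use (f) for $\gamma$, followed by 2.3(4).

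*Case 3:* $\gamma\in A^{\xi+1}_\beta\setminus A^\xi_\beta$. The smaller model does not change, so only sets $F$ containing $\gamma$ need attention. Let $g$ belong to the smaller model. By induction the set
$$\{n:g(n)<c_\alpha(n)\text{ for all }\alpha\in F\setminus\{\gamma\}\}$$
is infinite. It belongs to the extension by $P^{\xi+1}_{\beta,\gamma}$, over which $c_\gamma$ is Cohen. So $g(n)<c_\gamma(n)$ for infinitely many $n$ in this set.

*Part (C).* Use induction on $\xi$. Let $U^0_\beta$ be arbitrary.

At $\xi+1$, apply 2.2 in $V^{\xi+1}_\beta$ to the single model $V^\xi_\beta$ and the family of functions $c_F$ from (c). This family is closed under finite minima. Antichains from earlier levels are preserved by transitivity.

At a limit $\xi<\kappa$, apply 2.2 in $V^\xi_\beta$ to the chain of earlier models, with $C=\emptyset$.

Finally define $U^\kappa_\beta$ by (e). It is an ultrafilter by (b). Clause (d) holds for $\zeta=\kappa$, since each condition of $\mathbb M(U^\kappa_\beta)$ appears at an earlier level. $\square_{2.5}$

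**2.6 Theorem.** In Context 2.4, the direct limit $P$ of $\langle P_\beta:\beta<\lambda\rangle$ is c.c.c. and forces $\mathfrak b=\kappa$ and $\mathfrak s=\mathrm{mcf}=\mathfrak c=\lambda$.

*Proof.* $P$ is a finite support iteration of $\sigma$-centered forcings on the reals, of length $\lambda=\lambda^{\aleph_0}$. So it is c.c.c. and forces $\mathfrak c\le\lambda$. We work in $V^P$.

$\boxtimes_1$ $\ \mathfrak s=\mathfrak c=\lambda$.

[Why? Any fewer than $\lambda$ sets belong to some $V^{P_\beta}$, and $Z_\beta$ is unsplit by them.]

$\boxtimes_2$ If $\alpha<\beta$ and $c_\alpha\le^*g$ for some $g\in V^\xi_\beta$, $\xi<\kappa$, then $\rho(\alpha,\beta)<\xi$.

[Why? By 2.5(c), $c_\alpha$ is unbounded over $V^{\rho(\alpha,\beta)}_\beta$.]

$\boxtimes_3$ $\ \mathfrak b=\kappa$.

[Why? Every $g$ belongs to some $V^\xi_\beta$ with $\beta\ge\kappa$ and $\xi<\kappa$. Since $\rho(\xi,\beta)=\xi$, we have $c_\xi\not\le^*g$. So $\{c_\xi:\xi<\kappa\}$ is unbounded.

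Conversely, any fewer than $\kappa$ increasing functions belong to one such $V^\xi_\beta$. Let $g$ be one of them and let $Z=Z_\beta$. By 2.5(f),
$$g(n_Z(n))<c_\xi(n)\le c_\xi(n_Z(n))$$
for infinitely many $n$. So $Z$ meets $\{m:g(m)<c_\xi(m)\}$ infinitely. This set belongs to $V^{P_\beta}$, so it almost contains $Z$. Hence $g\le^*c_\xi\circ n_Z$, and this bound does not depend on $g$.]

$\boxtimes_4$ $\ \rho$ is still unbounded.

[Why? Suppose $p$ forces that $\dot T$ is cofinal and that $\rho<\xi$ on $[\dot T]^2$, where $\xi<\kappa$. In $V$, for cofinally many $\alpha$ choose $p_\alpha\le p$ forcing $\alpha\in\dot T$. A finite support iteration of $\sigma$-centered forcings is $\lambda$-Knaster. So on a cofinal set $T'\in V$ the conditions $p_\alpha$ are pairwise compatible. Then $\rho<\xi$ on $[T']^2$, a contradiction.]

Now suppose $\mathrm{cf}(\omega^\omega/\mathcal U)<\lambda$. Since $\lambda$ is regular, there is a cofinal $T\subseteq\lambda$ such that $\{c_\alpha:\alpha\in T\}$ is bounded modulo $\mathcal U$.

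Let $\gamma<\lambda$. By $\boxtimes_1$ and 1.6, some $g$ bounds $\{c_\alpha:\alpha\in T\cap\gamma\}$ modulo finite. Choose $\beta\ge\gamma$ and $\xi_\gamma<\kappa$ with $g\in V^{\xi_\gamma}_\beta$. By $\boxtimes_2$, $\rho(\alpha,\beta)<\xi_\gamma$ for all $\alpha\in T\cap\gamma$. By subadditivity, $\rho<\xi_\gamma$ on $[T\cap\gamma]^2$.

One value $\xi$ occurs as $\xi_\gamma$ for cofinally many $\gamma$. So $\rho<\xi$ on $[T]^2$, contradicting $\boxtimes_4$. Thus $\mathrm{mcf}\ge\lambda=\mathfrak c$. $\square_{2.6}$

**2.7 Remark.** By the proof of 1.1(2), every nonprincipal ultrafilter in this model has $\kappa$ members with no infinite pseudo-intersection. This is the conclusion of [DS], here together with $\mathfrak b=\kappa$.

## §3 The possible values

**3.1 Claim.** Let $\aleph_1\le\kappa<\lambda$ be regular. If $\mathrm{Sub}(\lambda,\kappa)$ holds in a c.c.c. extension of $V$, then it holds in $V$.

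*Proof.* Work below a condition forcing that $\dot\rho$ is a witness. Let $\rho^*(\alpha,\beta)$ be the supremum of the possible values of $\dot\rho(\alpha,\beta)$. By the c.c.c., $\rho^*(\alpha,\beta)<\kappa$.

It is forced that $\dot\rho\le\rho^*$, so $\rho^*$ is unbounded. In each inequality of 0.2, every possible value of the left side is at most the right side computed for $\rho^*$. So $\rho^*$ is subadditive. $\square_{3.1}$

*Proof of Theorem 0.3.* (A) implies (B) by 2.6, and (B) implies (C) by 1.1(2). If (C) holds, then $\mathrm{Sub}(\lambda,\kappa)$ holds in the extension by 1.5(1). So it holds in $V$ by 3.1. $\square_{0.3}$

The next two claims belong to the known theory of subadditive colourings and narrow systems ([LL], [LR], [La]). We include the short arguments in the form we need.

**3.2 Claim.** Let $\aleph_1\le\kappa<\lambda$ be regular.

1) $\square(\lambda)$ implies $\mathrm{Sub}(\lambda,\kappa)$.

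2) $\mathrm{Sub}(\lambda,\kappa)$ fails if $\lambda$ is weakly compact, or if there is a strongly compact $\theta$ with $\kappa<\theta\le\lambda$.

*Proof.* 1) By Lambie-Hanson and Lücke [LL], $\square(\lambda)$ implies $\square^{\mathrm{ind}}(\lambda,\kappa)$. That is, for limit $\alpha<\lambda$ there are $i(\alpha)<\kappa$ and clubs $C_{\alpha,i}\subseteq\alpha$, for $i(\alpha)\le i<\kappa$, increasing with $i$, such that:

- (i) if $\alpha<\beta$ is a limit point of $C_{\beta,i}$, then $i(\alpha)\le i$ and $C_{\alpha,i}=C_{\beta,i}\cap\alpha$;
- (ii) for limit $\alpha<\beta$, $\alpha$ is a limit point of some $C_{\beta,i}$;
- (iii) there is no club $D\subseteq\lambda$ such that, for each limit point $\alpha$ of $D$, the set $D\cap\alpha$ is one of the $C_{\alpha,i}$.

For limit $\alpha<\beta$, let $\rho(\alpha,\beta)$ be the least $i$ as in (ii). By (i), $\rho$ is subadditive. If $\rho\le i$ on $[T]^2$ with $T$ cofinal, then $\bigcup_{\alpha\in T}C_{\alpha,i}$ contradicts (iii).

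2) In the first case use $\lambda\to(\lambda)^2_\kappa$.

In the second case, let $D$ be a uniform $\theta$-complete ultrafilter on $\lambda$, and let $\rho$ be subadditive. For each $\alpha$, the value $\rho(\alpha,\beta)$ equals a fixed $\xi_\alpha$ for $D$-almost all $\beta$. Choose a cofinal $T$ on which $\xi_\alpha$ has a constant value $\xi$. For $\alpha<\alpha'$ in $T$, some $\beta>\alpha'$ satisfies $\rho(\alpha,\beta)=\rho(\alpha',\beta)=\xi$. So $\rho(\alpha,\alpha')\le\xi$. $\square_{3.2}$

**3.3 Claim.** Let $\lambda$ be weakly compact and let $\kappa<\lambda$ be regular and uncountable. If $G$ is generic for $\mathrm{Col}(\kappa^+,{<}\lambda)$, then $\mathrm{Sub}(\lambda,\kappa)$ fails in $V[G]$.

*Proof.* Suppose $\rho\in V[G]$ is a witness. Take an elementary embedding $j:M\to N$ with critical point $\lambda$. Here $M,N$ are transitive models of size $\lambda$, closed under ${<}\lambda$-sequences, and $M$ contains a name for $\rho$.

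The forcing $R=\mathrm{Col}(\kappa^+,[\lambda,j(\lambda)))$ is $\kappa^+$-closed in $V[G]$. After forcing with it, $j$ lifts to $M[G]$, and $j(\rho)$ is a subadditive colouring extending $\rho$.

For $\xi<\kappa$ let $B_\xi=\{\alpha<\lambda:j(\rho)(\alpha,\lambda)<\xi\}$. Then $\rho<\xi$ on $[B_\xi]^2$, and
$$B_\xi\cap\beta=\{\alpha<\beta:\rho(\alpha,\beta)<\xi\}\quad\text{for }\beta\in B_\xi.$$

Since $R$ adds no $\kappa$-sequences, some $q\in R$ forces that a fixed $B_{\xi_0}$ is cofinal. As $\rho$ is unbounded in $V[G]$, $q$ forces $B_\xi\notin V[G]$ for all $\xi\ge\xi_0$.

Use closure to build $q^0,q^1\le q$ and ordinals $\alpha_\xi<\lambda$, for $\xi_0\le\xi<\kappa$, such that $q^0$ and $q^1$ decide "$\alpha_\xi\in B_\xi$" in opposite ways. Take $\beta<\lambda$ above all the $\alpha_\xi$. Strengthen both conditions to decide $j(\rho)(\beta,\lambda)$, and choose $\xi\ge\xi_0$ above both values. By the displayed formula, the two conditions force the same value for $B_\xi\cap\beta$. This is a contradiction. $\square_{3.3}$

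**3.4 Conclusion.** 1) Assume $V=L$, and let $\aleph_1\le\kappa<\lambda$ be regular. Some c.c.c. forcing gives $\mathfrak b=\kappa$ and $\mathfrak s=\mathrm{mcf}=\mathfrak c=\lambda$ if and only if $\lambda$ is not weakly compact.

2) The following theories are equiconsistent:

- (a) ZFC + there is a weakly compact cardinal;
- (b) ZFC + GCH + no c.c.c. forcing gives $\mathfrak b=\aleph_1$ and $\mathfrak s=\mathrm{mcf}=\mathfrak c=\aleph_3$.

*Proof.* We use the theorem of Jensen and Todorčević ([Je], [To]): if $\lambda\ge\aleph_2$ is regular and $\square(\lambda)$ fails, then $\lambda$ is weakly compact in $L$. Together with 0.3 and 3.2, this gives part 1). It also shows that under (b), $\aleph_3$ is weakly compact in $L$.

Conversely, start with GCH and a weakly compact $\lambda$, and force with $\mathrm{Col}(\aleph_2,{<}\lambda)$. Then GCH holds and $\lambda=\aleph_3$. By 3.3 and 0.3, (b) holds. $\square_{3.4}$

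## §4 On completely separable MAD families

**4.1 Definition.** For an almost disjoint family $\mathcal A$, let $\mathcal I(\mathcal A)$ be the ideal generated by $\mathcal A$ and the finite sets. Sets outside this ideal are *positive*. An infinite MAD family is *completely separable* if every positive set contains one of its members. A family $\mathcal J\subseteq[\omega]^\omega$ is *dense* if every infinite set has a subset in $\mathcal J$.

**4.2 Theorem.** Assume $\mathfrak b<\mathrm{cf}(\mathfrak s)$ and that $\mathrm{Sub}(\mathrm{cf}(\mathfrak s),\mathfrak b)$ fails. **Then** every dense $\mathcal J$ contains a completely separable MAD family.

*Proof.* We use the tree construction of [Sh], as presented in [MRS]. The new point is the count in $\boxtimes_2$.

Let $\kappa=\mathfrak b$ and $\lambda=\mathrm{cf}(\mathfrak s)$, and take the towers from 1.5(2). For $i=\lambda\cdot\xi+\alpha<\lambda\cdot\kappa$, put $y^1_i=x_{\xi,\alpha}$ and $y^0_i=\omega\setminus x_{\xi,\alpha}$. For a binary sequence $\tau$ of length less than $\lambda\cdot\kappa$, let $I_\tau$ be the family of infinite sets almost contained in $y_i^{\tau(i)}$ for every $i\in\mathrm{dom}(\tau)$.

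$\boxtimes_1$ If $\mathcal A$ is almost disjoint and $X$ is positive, then for some $i$ both $X\cap y^0_i$ and $X\cap y^1_i$ are positive.

[Why? There are infinite sets $X_n\subseteq X$ such that every set meeting all of them infinitely is positive. If infinitely many members of $\mathcal A$ meet $X$ infinitely, use countably many of their traces. Otherwise use one infinite subset of $X$ almost disjoint from all members of $\mathcal A$.

By $(*)$ of 1.5, there is $\xi$ such that every $X_n$ meets every $x_{\xi,\alpha}$ infinitely. The $\xi$-th tower has no pseudo-intersection, and $\lambda$ is regular and uncountable. So for large $\alpha$, every $X_n\setminus x_{\xi,\alpha}$ is infinite too.]

We go through the infinite subsets of $\omega$ in $\mathfrak c$ steps. We build an almost disjoint $\mathcal A\subseteq\mathcal J$ and assign distinct sequences $\tau_a$ to its members. We require that $a\in I_{\tau_a}$ and that the length of $\tau_a$ is a multiple of $\lambda$.

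Let $\mathcal A$ be the part built so far, so $|\mathcal A|<\mathfrak c$, and let $X$ be the current set. If $X\in\mathcal I(\mathcal A)$, do nothing. Otherwise we find a new member inside $X$.

For $\sigma\in2^{<\omega}$ define positive sets $e_\sigma$, starting with $e_\emptyset=X$. Let $i_\sigma$ be the least $i$ given by $\boxtimes_1$ for $e_\sigma$, and put $e_{\sigma^\frown\varepsilon}=e_\sigma\cap y^\varepsilon_{i_\sigma}$. For $i<i_\sigma$, let $\nu_\sigma(i)$ be the unique $\varepsilon$ such that $e_\sigma\cap y^\varepsilon_i$ is positive. Then $\nu_{\sigma^\frown\varepsilon}$ extends $\nu_\sigma{}^\frown\varepsilon$.

The sequences $\bigcup_n\nu_{f\restriction n}$, for $f\in2^\omega$, are pairwise incomparable. So we can choose $f$ such that no $\tau_a$ extends $\tau=\bigcup_n\nu_{f\restriction n}$. The length $\delta$ of $\tau$ has countable cofinality. Hence $\lambda\cdot\xi\le\delta<\lambda\cdot(\xi+1)$ for some $\xi<\kappa$.

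A decreasing sequence of positive sets has a positive pseudo-intersection [Ma]. Let $e\subseteq X$ be one for $\langle e_{f\restriction n}:n<\omega\rangle$. For $i<\delta$, the set $e\cap y_i^{1-\tau(i)}$ belongs to $\mathcal I(\mathcal A)$. Let $F_i$ be the finite set of members of $\mathcal A$ meeting it infinitely. These members cover it modulo a finite set. Put
$$F=\bigcup_{i<\delta}F_i\ \cup\ \{a\in\mathcal A:\tau_a\subseteq\tau\}.$$

$\boxtimes_2$ $\ |F|<\kappa$.

[Why? The sequences $\tau_a$ are distinct and their lengths are multiples of $\lambda$. So fewer than $\kappa$ of them are initial segments of $\tau$.

Now fix $\zeta\le\xi$ and consider the indices $i=\lambda\cdot\zeta+\alpha<\delta$. The tower decreases and $e$ is positive. So on these indices $\tau$ is $1$ on an initial segment and $0$ afterwards.

On the initial segment the sets $e\setminus x_{\zeta,\alpha}$ increase modulo finite. So the finite sets $F_i$ increase, and their union is countable. Afterwards the sets $e\cap x_{\zeta,\alpha}$ decrease, so the $F_i$ decrease. Thus each of the fewer than $\kappa$ towers contributes only countably many members.]

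Since $e$ is positive and $|F|<\mathfrak b\le\mathfrak a$, there is an infinite $b\subseteq e$ almost disjoint from every member of $F$. Then $b\in I_\tau$.

Also $b$ is almost disjoint from every $a\in\mathcal A\setminus F$. Indeed, for such an $a$ the sequences $\tau_a$ and $\tau$ disagree at some $i$. Then $a\subseteq^*y_i^{1-\tau(i)}$, whereas $b\subseteq^*y_i^{\tau(i)}$.

Let $\alpha$ be least such that $b'=b\setminus x_{\xi,\alpha}$ is infinite. Then $b'$ is unsplit by every member of the $\xi$-th tower. So $b'\in I_{\tau'}$ for some $\tau'\supseteq\tau$ of length $\lambda\cdot(\xi+1)$. Choose $a\in\mathcal J$ with $a\subseteq b'$ and $b'\setminus a$ infinite. Add $a$ to the family, with $\tau_a=\tau'$. This sequence has not been used, because it extends $\tau$.

At the end, every infinite set belongs to the generated ideal or contains a member of the family. The family is infinite, since each step leaves an infinite set $b'\setminus a$ almost disjoint from all members so far. So it is a completely separable MAD family. $\square_{4.2}$

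**4.3 Conclusion.** Let $\theta$ be strongly compact. In every c.c.c. extension in which $\mathfrak b<\theta\le\mathrm{cf}(\mathfrak s)$, every MAD family is refined by a completely separable MAD family.

*Proof.* By 3.2(2) and 3.1, the hypothesis of 4.2 holds in the extension. Let $\mathcal J$ consist of the infinite subsets of members of the given family. $\square_{4.3}$

**4.4 Discussion.** Suppose there is no completely separable MAD family and $\mathfrak b<\mathrm{cf}(\mathfrak s)$. By [Sh], a pcf hypothesis must fail, and this requires large cardinals. By 4.2, the square-like principle $\mathrm{Sub}(\mathrm{cf}(\mathfrak s),\mathfrak b)$ must hold at the same time. We do not know whether an iteration like that of §2, over a suitable ground model, can give such a counterexample. Nor do we have a full analogue of 0.3 for $\mathfrak s<\mathfrak c$ or for singular $\mathfrak s$.
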